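\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\title{Twist of a commutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrik and Utiralova left open whether the twist of a commutative exact algebra in a ribbon finite tensor category always squares to the identity. We show that it does not. The twist of a connected commutative exact algebra has finite order, and its square is the monodromy of the algebra with its dual module. Every order occurs, in every characteristic, already for Lagrangian algebras in modular categories. In characteristic zero every such algebra is a cyclic simple current extension of one with trivial twist.
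\end{abstract}

\tableofcontents

\section{Introduction}

Commutative algebras in ribbon categories model extensions of chiral algebras in conformal field theory. The twist $\theta_A$ of such an algebra $A$ is an algebra automorphism, which records conformal weights modulo integers. The semisimple theory leaves it very little freedom. There one works with Frobenius algebras, and a commutative Frobenius algebra satisfies $\theta_A^2=1$ (compare \cite{ffrs}).

Beyond the semisimple case the natural class is that of exact algebras. Commutative exact algebras and their local modules were studied by Shimizu and Yadav \cite{sy}, and they underlie the Witt equivalence of non-semisimple braided categories. In their work on this equivalence, Ostrik and Utiralova point out that they know no commutative exact algebra in a ribbon finite tensor category with $\theta_A^2\neq1$, and in particular none whose twist has an eigenvalue other than $\pm1$ \cite[Remark 5.11]{ou}.

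We settle both points and determine which orders are possible. For a connected commutative exact algebra $A$ we prove that $\theta_A$ has finite order, and that the order of $\theta_A^2$ is the order of the dual module of $A$ modulo local modules (section \ref{sq}). If the order $n$ of $\theta_A$ is invertible in the ground field, then $A$ is a $\mathbb Z/n$ simple current extension of its fixed subalgebra (section \ref{fix}). For the full centre of the unit of a finite tensor category $\cC$, the order of $\theta^2$ is the order of the distinguished invertible object of $\cC$ (section \ref{fc}). Finally, for every $n$ we exhibit a Lagrangian algebra in a modular category whose twist has order exactly $n$ (section \ref{ex}). When the characteristic divides $n$, this twist is not diagonalisable.

The ribbon categories in the examples come from the theorem of Kauffman and Radford \cite{kr} on Drinfeld doubles, which Shimizu extended to finite tensor categories \cite{sh2}. The algebras are full centres, which we handle through the universal property given by Davydov \cite{da}. Modules twisted by an automorphism are a standard tool of orbifold theory \cite{ki}, and the argument of section \ref{fix} is the usual one for strongly graded rings.

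The ground field $k$ is algebraically closed, of any characteristic. Our reference for tensor categories is \cite{egno}. Categories are taken to be strict, with unit object $I$, and modules are left modules. The dual $X^\vee$ comes with $\ev:X^\vee\otimes X\to I$ and $\coev:I\to X\otimes X^\vee$. By a modular category we mean a non-degenerate ribbon finite tensor category, not necessarily semisimple.

\section{Commutative exact algebras}\label{ca}

Let $\cB$ be a braided finite tensor category with braiding $c$. An algebra $(A,\mu)$ in $\cB$ is \emph{commutative} if $\mu c_{A,A}=\mu$. It is \emph{connected} if $\Hom(I,A)=k$, and \emph{exact} if its modules form an exact module category over $\cB$. For an $A$-module $(M,\nu)$ put
$$\nu'=\nu\,c_{M,A}\,c_{A,M}:A\otimes M\to M .$$
The module is \emph{local} if $\nu'=\nu$. We use the following known results.

\begin{itemize}
\item[(E1)] An algebra in a finite tensor category is exact if and only if it is a finite product of simple algebras \cite{cst}.
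\item[(E2)] Let $A$ be connected, commutative and exact. Then $A$-modules form a finite tensor category under $\otimes_A$, with unit $A$. In this category a module $M$ has Frobenius--Perron dimension $\FP(M)/\FP(A)$. If $\cB$ is non-degenerate, the local modules form a tensor subcategory of dimension $\FP(\cB)/\FP(A)^2$ \cite{sy}.
\end{itemize}

In (E2) the right action on $M$ is $\nu c_{M,A}$. Thus the projection $\pi:M\otimes N\to M\otimes_AN$ satisfies
\begin{equation}\label{bal}
\pi(\nu_Mc_{M,A}\otimes1)=\pi(1\otimes\nu_N),
\end{equation}
and the action on $M\otimes_AN$ is induced by $\nu_M\otimes 1$.

From now on $A$ is connected, commutative and exact. By (E1) it is simple. Its left ideals are two-sided, so it has no left ideals other than $0$ and $A$. If $\cB$ is non-degenerate and $\FP(A)^2=\FP(\cB)$, then $A$ is called \emph{Lagrangian}. In that case $A$ is the only simple local module, by (E2).

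Let $\varphi$ be an algebra automorphism of $A$. A module $M$ is \emph{$\varphi$-twisted} if $\nu'=\nu(\varphi\otimes1)$.

\begin{lem}\label{tw}
A non-zero module is $\varphi$-twisted for at most one $\varphi$. If $M$ is $\varphi$-twisted and $N$ is $\psi$-twisted, then $M\otimes_AN$ is $\varphi\psi$-twisted.
\end{lem}
\begin{proof}
Suppose that $M\neq0$ is twisted by both $\varphi_1$ and $\varphi_2$. Then $\varphi_1-\varphi_2$ factors through the kernel of the algebra homomorphism $A\to M\otimes M^\vee$ given by the action. This kernel is a proper ideal, so it is zero.

For the second statement, the hexagon axioms give
$$c_{M\otimes N,A}\,c_{A,M\otimes N}=(c_{M,A}\otimes1)(1\otimes c_{N,A}c_{A,N})(c_{A,M}\otimes1).$$
Using (\ref{bal}) twice we obtain
\begin{align*}
\pi(\nu_M\otimes1)\,c_{M\otimes N,A}\,c_{A,M\otimes N}
&=\pi(1\otimes\nu_N')(c_{A,M}\otimes1)\\
&=\pi(1\otimes\nu_N)(c_{A,M}\otimes1)(\psi\otimes1\otimes1)\\
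&=\pi(\nu_M'\otimes1)(\psi\otimes1\otimes1)\\
&=\pi(\nu_M\otimes1)(\varphi\psi\otimes1\otimes1).
\end{align*}
The claim follows because the braiding is natural and $1_A\otimes\pi$ is an epimorphism.
\end{proof}

Let $K$ be the dual of $A$ for which the evaluation has the form $e:A\otimes K\to I$. It is an $A$-module, with the action $\nu$ determined by
\begin{equation}\label{dual}
e(1\otimes\nu)=e(\mu\otimes1):A\otimes A\otimes K\to I .
\end{equation}
We call $K$ the \emph{dual module} of $A$.

\begin{lem}\label{K}
For every $A$-module $M$ there is a natural isomorphism $\Hom_A(M,K)\simeq\Hom_\cB(M,I)$. The module $K$ is invertible, and $K\simeq A$ if and only if $\Hom_\cB(A,I)\neq0$.
\end{lem}
\begin{proof}
Morphisms $M\to K$ in $\cB$ correspond to morphisms $A\otimes M\to I$. By (\ref{dual}), the $A$-linear ones correspond to those that factor through $A\otimes_AM=M$.

We have $\FP(K)=\FP(A)$, so $K$ has dimension $1$ in the category of $A$-modules. Hence it is invertible. In particular $K$ and $A$ are simple modules, and they are isomorphic exactly when $\Hom_A(A,K)=\Hom_\cB(A,I)$ is non-zero.
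\end{proof}

The condition $K\simeq A$ says that $A$ is a Frobenius algebra.

\section{Square of the twist}\label{sq}

Now let $\cB$ be a ribbon finite tensor category. Its twist is a natural automorphism $\theta$ of the identity functor with
$$\theta_{X\otimes Y}=c_{Y,X}\,c_{X,Y}(\theta_X\otimes\theta_Y),\qquad \theta_{X^\vee}=\theta_X^\vee .$$
Applying naturality and the first identity to the action on a module $M$ gives
\begin{equation}\label{nat}
\theta_M\,\nu=\nu'(\theta_A\otimes\theta_M).
\end{equation}
For $M=A$ we have $\nu'=\mu$. So $\theta_A$ is an algebra automorphism, the unit being preserved because $\theta_I=1$. The second identity gives
\begin{equation}\label{rib}
e(\theta_A\otimes1)=e(1\otimes\theta_K).
\end{equation}

\begin{theo}\label{main}
Let $A$ be a connected commutative exact algebra in a ribbon finite tensor category. Then its dual module $K$ is $\theta_A^{-2}$-twisted. The automorphism $\theta_A$ has finite order. The order of $\theta_A^2$ is the least $j\geq1$ for which $K^{\otimes_Aj}$ is local.
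\end{theo}
\begin{proof}
By (\ref{dual}), (\ref{rib}) and the multiplicativity of $\theta_A$,
\begin{align*}
e\bigl(1\otimes\theta_K\nu(\theta_A\otimes1)\bigr)
&=e\bigl(\theta_A\otimes\nu(\theta_A\otimes1)\bigr)
=e\bigl(\mu(\theta_A\otimes\theta_A)\otimes1\bigr)\\
&=e(\theta_A\mu\otimes1)
=e(\mu\otimes\theta_K)
=e\bigl(1\otimes\nu(1\otimes\theta_K)\bigr).
\end{align*}
Since $e$ is a duality pairing, $\theta_K\nu(\theta_A\otimes1)=\nu(1\otimes\theta_K)$. Substituting (\ref{nat}) on the left we get
$$\nu'(\theta_A^2\otimes\theta_K)=\nu(1\otimes\theta_K),$$
that is, $\nu'=\nu(\theta_A^{-2}\otimes1)$.

By lemma \ref{tw} the non-zero module $K^{\otimes_Aj}$ is $\theta_A^{-2j}$-twisted, and it is local if and only if $\theta_A^{2j}=1$. A finite tensor category has only finitely many invertible objects up to isomorphism. So by lemma \ref{K} some power of $K$ is isomorphic to $A$, which is local.
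\end{proof}

\begin{corr}\label{frob}
If $\Hom_\cB(A,I)\neq0$ then $\theta_A^2=1$. If $A$ is Lagrangian, the order of $\theta_A^2$ equals the order of $K$ in the group of invertible $A$-modules. In particular, a Lagrangian algebra satisfies $\theta_A^2=1$ if and only if it is Frobenius.
\end{corr}
\begin{proof}
The first statement follows from lemma \ref{K} and theorem \ref{main}. For the second, an invertible module over a Lagrangian algebra is local only if it is isomorphic to $A$.
\end{proof}

In characteristic zero theorem \ref{main} shows that $\theta_A$ is always diagonalisable, even though $\theta$ may have Jordan blocks on other objects.

\section{Fixed subalgebra}\label{fix}

Let $n$ be the order of $\theta_A$, and assume in this section that $n\neq0$ in $k$. Then $A=\bigoplus_tA_t$, where $t$ runs over the $n$-th roots of unity and $A_t=\ker(\theta_A-t)$. For subobjects $X,Y\subset A$ write $XY$ for the image of $X\otimes Y$ under $\mu$. This product is associative and commutative, and $A_sA_t\subset A_{st}$.

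\begin{theo}\label{sc}
The subalgebra $A_1$ is connected, commutative and exact, with trivial twist. Each $A_t$ is an invertible local $A_1$-module, and multiplication induces isomorphisms
$$A_s\otimes_{A_1}A_t\simeq A_{st}.$$
In particular $\FP(A)=n\,\FP(A_1)$. If $n>2$ then $\Hom_\cB(A_1,I)=0$.
\end{theo}
\begin{proof}
Let $X\subset A_t$ be non-zero. Then $AX$ is a non-zero left ideal, so $AX=A$. Comparing eigenspaces,
\begin{equation}\label{str}
A_sX=A_{st}\qquad\text{for all }s .
\end{equation}
Taking $s=t=1$ shows that $A_1$ is simple, hence exact by (E1). It is connected and commutative as a subalgebra of $A$, and its twist is trivial by definition.

Suppose that $A_s$ and $A_t$ are non-zero. By (\ref{str}), $A_{t^{-1}}A_t=A_1$ and $A_{t^{-1}}A_{st}=A_{t^{-1}}A_tA_s=A_s$. So $A_{st}\neq0$. Thus the eigenvalues of $\theta_A$ form a group. As $\theta_A$ has order $n$, every $n$-th root of unity is an eigenvalue.

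Each $A_t$ is a local $A_1$-module because $A$ is commutative. Fix $t$ and consider the morphism of $A$-modules $A\otimes_{A_1}A_t\to A$ given by multiplication. It is the direct sum of the morphisms $A_s\otimes_{A_1}A_t\to A_{st}$, which are epimorphisms by (\ref{str}). Denote their kernels by $N_s$. Then $N_1=0$, and $\bigoplus_sN_s$ is an $A$-submodule. Hence $A_{s^{-1}}N_s\subset N_1=0$, and
$$N_s=A_1N_s=A_sA_{s^{-1}}N_s=0 .$$
This gives the isomorphisms, and with them the invertibility of $A_t$. By (E2) every $A_t$ has the same Frobenius--Perron dimension as $A_1$.

Finally, $A_1$ is a direct summand of the object $A$. So $\Hom_\cB(A_1,I)\neq0$ implies $\Hom_\cB(A,I)\neq0$, and then $n\le2$ by corollary \ref{frob}.
\end{proof}

It follows that algebras with $\theta^2\neq1$ can be disregarded when one proves that a category has no non-trivial commutative exact algebras.

\begin{corr}
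Let $\cB$ be a ribbon finite tensor category over a field of characteristic zero. If $\cB$ contains a connected commutative exact algebra other than $I$, then it contains one whose twist squares to the identity.
\end{corr}
\begin{proof}
Let $A\not\simeq I$ be such an algebra, with twist of order $n$. If $n\le2$, take $A$. Otherwise take $A_1$, which is not $I$ since $\Hom_\cB(A_1,I)=0$.
\end{proof}

\section{Full centres}\label{fc}

Let $\cC$ be a finite tensor category and $F:\cZ(\cC)\to\cC$ the forgetful functor from its Drinfeld centre. Denote the half-braiding of $W\in\cZ(\cC)$ by $\sigma^W_X:F(W)\otimes X\to X\otimes F(W)$. The category $\cZ(\cC)$ is non-degenerate, of dimension $\FP(\cC)^2$.

The \emph{full centre} of the unit algebra of $\cC$ is the terminal object $(L,\zeta)$ among pairs consisting of an object $W\in\cZ(\cC)$ and a morphism $F(W)\to I$. It has a unique algebra structure for which $\zeta$ is a homomorphism, and this structure is commutative \cite{da}. Equivalently, $L=R(I)$ for the right adjoint $R$ of $F$. We need two more facts.

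\begin{itemize}
\item[(Z1)] The functor $R$ lifts to a tensor equivalence from $\cC$ to the category of $L$-modules \cite{bn}. The algebra $L$ is connected, exact and Lagrangian \cite{sy}.
\item[(Z2)] Let $R^l$ be the left adjoint of $F$ and $D$ the distinguished invertible object of $\cC$. Then $R(X)\simeq R^l(X\otimes D)$ naturally in $X$ \cite{sh1}.
\end{itemize}

Some authors use the name $D$ for its inverse, which makes no difference below. The category $\cC$ is \emph{unimodular} if $D\simeq I$.

\begin{theo}\label{L}
For any ribbon structure on $\cZ(\cC)$, the order of $\theta_L^2$ equals the order of $D$. In particular, $\theta_L^2=1$ if and only if $\cC$ is unimodular.
\end{theo}
\begin{proof}
By (Z1) and lemma \ref{K}, the dual module of $L$ is $R(X)$ for an invertible object $X\in\cC$. By lemma \ref{K} and (Z2),
$$\Hom_\cC(X,X)\simeq\Hom_L(R(X),K)\simeq\Hom_{\cZ(\cC)}(R(X),I)\simeq\Hom_\cC(X\otimes D,I).$$
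Hence $X\simeq D^{-1}$. Now apply corollary \ref{frob}.
\end{proof}

To find $\theta_L$ itself we use the correspondence between pivotal structures and twists on a rigid braided category. A pivotal structure $j_W:W\to W^{\vee\vee}$ gives a pairing $\widetilde{\ev}=\ev_{W^\vee}(j_W\otimes1):W\otimes W^\vee\to I$ and the twist
\begin{equation}\label{loop}
(1\otimes\widetilde{\ev})(c_{W,W}\otimes1)(1\otimes\coev):W\to W .
\end{equation}
A pivotal structure on $\cC$ induces one on $\cZ(\cC)$, whose twist need not be ribbon.

\begin{lem}\label{eta}
Let $j$ be a pivotal structure on $\cC$, and let $\eta$ be a tensor automorphism of the identity functor of $\cZ(\cC)$. Then the twist $\theta$ attached to the pivotal structure $j\eta$ of $\cZ(\cC)$ satisfies $\theta_L=\eta_L$.
\end{lem}
\begin{proof}
Let $\vartheta$ be the twist attached to $j$. By (\ref{loop}) and the naturality of the braiding, $\theta=\vartheta\eta$. So we have to show that $\vartheta_L=1$.

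We omit $F$ from the notation. Let $W\in\cZ(\cC)$, and let $f:W\to I$ be a morphism in $\cC$. We have $c_{W,W}=\sigma^W_W$, and the half-braiding is natural with respect to all morphisms of $\cC$. Hence $(f\otimes1)c_{W,W}=1\otimes f$. Since $(f\otimes1)\coev=f^\vee$, formula (\ref{loop}) gives
$$f\vartheta_W=\widetilde{\ev}(1\otimes f^\vee)=f^{\vee\vee}j_W=j_If=f .$$
In particular $\zeta\vartheta_L=\zeta$. Thus $\vartheta_L$ is an endomorphism of the terminal pair $(L,\zeta)$, and so it is the identity.
\end{proof}

\section{Examples}\label{ex}

Let $H$ be a finite-dimensional Hopf algebra. The centre $\cZ(\Rep H)$ is the category of modules over the Drinfeld double of $H$. We view it as the category of Yetter--Drinfeld modules, with coaction $w\mapsto w_{(-1)}\otimes w_{(0)}$ and half-braiding $w\otimes v\mapsto w_{(-1)}v\otimes w_{(0)}$.

The full centre $L$ is the algebra $H$ itself, with the adjoint action, the coaction $\Delta$, and $\zeta=\varepsilon$. Indeed, an $H$-linear map $f:W\to k$ lifts uniquely to the morphism $w\mapsto w_{(-1)}f(w_{(0)})$ of Yetter--Drinfeld modules.

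Let $g\in H$ and $\alpha\in H^*$ be the distinguished grouplike elements. The theorem of Kauffman and Radford \cite{kr} reads as follows. Suppose that grouplike elements $h\in H$ and $\delta\in H^*$ satisfy
\begin{equation}\label{KR}
h^2=g,\qquad\delta^2=\alpha,\qquad S^2(a)=h(\delta\rightharpoonup a\leftharpoonup\delta^{-1})h^{-1}\quad(a\in H).
\end{equation}
Then the double is ribbon, with pivotal structure given by the product of the grouplike elements $\delta$ and $h$. Depending on conventions, these elements may appear inverted. This will not affect the examples.

Fix $n\geq1$. Let $H_n$ be the algebra generated by orthogonal idempotents $e_i$ ($i\in\mathbb Z/n$) with sum $1$, and by elements $z,x,y$, subject to
\begin{gather*}
z^2=1,\quad ze_i=e_iz,\quad zx=-xz,\quad zy=-yz,\\
x^2=y^2=xy+yx=0,\quad xe_i=e_{i+1}x,\quad ye_i=e_{i+1}y .
\end{gather*}
In characteristic $2$ we also set $z=1$. The monomials $e_iz^ax^by^c$ with $a,b,c\in\{0,1\}$ form a basis, with $a=0$ in characteristic $2$. The formulas
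\begin{gather*}
\Delta(e_i)=\sum_le_l\otimes e_{i-l},\qquad\Delta(z)=z\otimes z,\\
\Delta(x)=x\otimes1+z\otimes x,\qquad\Delta(y)=y\otimes1+z\otimes y
\end{gather*}
make $H_n$ a Hopf algebra, with $S(e_i)=e_{-i}$, $S(z)=z$, $S(x)=-zx$ and $S(y)=-zy$. It satisfies $S^2(a)=zaz^{-1}$, so $z$ defines a pivotal structure $j$ on $\Rep H_n$.

\begin{theo}\label{all}
For every $n\geq1$ the category $\cZ(\Rep H_n)$ has a ribbon structure, making it modular, for which the twist of the Lagrangian algebra $L$ has order exactly $n$. Every $n$-th root of unity in $k$ is an eigenvalue of $\theta_L$. If the characteristic of $k$ divides $n$, then $\theta_L$ is not diagonalisable.
\end{theo}
\begin{proof}
Let $\beta$ be the character of $H_n$ with $\beta(e_1)=\beta(z)=1$, $\beta(e_i)=0$ for $i\neq1$, and $\beta(x)=\beta(y)=0$. The algebra homomorphisms $(\beta\otimes1)\Delta$ and $(1\otimes\beta)\Delta$ both act on the generators by
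\begin{equation}\label{shift}
e_i\mapsto e_{i-1},\qquad z\mapsto z,\qquad x\mapsto x,\qquad y\mapsto y .
\end{equation}
So they coincide, and $\beta$ is central in $H_n^*$.

Next we find the distinguished grouplike elements. The element $\Lambda=e_0(1+z)xy$ is a left integral of $H_n$, the factor $1+z$ being omitted in characteristic $2$. We have $\Lambda z=\Lambda$ and $\Lambda x=\Lambda y=0$. Also $\Lambda e_i=\Lambda$ for $i=-2$, and $\Lambda e_i=0$ otherwise. Hence $\alpha=\beta^{\pm2}$, the sign depending on the convention.

Let $\lambda$ be the functional equal to $1$ on the monomials $e_ixy$ and to $0$ on the other basis elements. We have
$$\Delta(xy)=xy\otimes1+xz\otimes y+zy\otimes x+1\otimes xy .$$
It follows that $(1\otimes\lambda)\Delta(a)=\lambda(a)1=(\lambda\otimes1)\Delta(a)$ for all $a$. So $\lambda$ is a two-sided integral, and $g=1$.

Since $\beta$ is central, conditions (\ref{KR}) hold with $h=z$ and with $\delta$ one of $\beta^{\pm1}$. Centrality also shows that
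$$\eta_W(w)=\beta(w_{(-1)})w_{(0)}$$
is a morphism of Yetter--Drinfeld modules, and $\eta$ is a tensor automorphism of the identity functor. The pivotal structure of the resulting ribbon category is $j\eta^{\pm1}$. By lemma \ref{eta}, $\theta_L=\eta_L^{\pm1}$.

Now $\eta_L=(\beta\otimes1)\Delta$ is the automorphism (\ref{shift}), which has order $n$. On the span of the $e_i$ it is a cyclic permutation of the basis, with minimal polynomial $T^n-1$. This gives the last two statements.
\end{proof}

For $n\geq3$ we have $\theta_L^2\neq1$. If moreover $n\neq0$ in $k$, then $\theta_L$ has eigenvalues other than $\pm1$. This answers both parts of the question in \cite[Remark 5.11]{ou}. The character $\alpha$ has order $n/\gcd(n,2)$, in agreement with theorem \ref{L}.

Taft algebras give further examples. Let $N$ be odd and let $k$ have characteristic zero. The double of the Taft algebra of dimension $N^2$ is ribbon \cite{kr}, and the distinguished character of the Taft algebra has order $N$. By theorem \ref{L}, $\theta_L^2$ has order $N$.

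\begin{rem}
The last statement of corollary \ref{frob} does not extend to algebras which are not Lagrangian. Assume that the characteristic is not $2$, and let $\cB$ be the symmetric category of super vector spaces with an odd operator of square zero, with the trivial twist. Take the exterior algebra $A$ on one odd generator $\xi$, with the operator $\partial/\partial\xi$. It is connected, commutative and simple, hence exact, and $\theta_A=1$. Its only simple quotient in $\cB$ is the odd line. So $\Hom_\cB(A,I)=0$, and $A$ is not Frobenius.
\end{rem}

\end{document}
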